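\documentclass[aps,pre,twocolumn,nobibnotes]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\nb}{n_{\rm b}}
\newcommand{\mb}{m_{\rm b}}
\newcommand{\Nb}{N_{\rm b}}
\newcommand{\Ns}{N_{\rm sol}}
\newcommand{\Fdc}{F_{\rm dc}}
\newcommand{\Fac}{F_{\rm ac}}

\begin{document}

\title{Exact Shapiro steps of many cluster solitons in driven transport
of hard particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hard particles in a crowded periodic potential are transported by
solitary cluster waves, which can lock to an oscillating force. The
locking of one wave has been described by an approximate
single-particle model, and the current of several waves has been
conjectured to be a multiple of the one-wave value. Here I treat both
questions rigorously for noise-free dynamics. For any smooth periodic
potential and periodic driving, each Shapiro step of an isolated soliton
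recurs at low soliton density. Its height is multiplied exactly by the
soliton number, and its edges shift at most in proportion to the
density. For a sinusoidal potential, weak slow driving, and diameters
near any fraction of the wavelength, the current per soliton is bounded
from both sides by that of one particle in an explicit scalloped
potential. The bounds are uniform in the system size and cover dense
solitons. They give steps at all fractions, their widths, and the scale
of free space below which the conjecture fails.
\end{abstract}

\maketitle

A periodically forced nonlinear system can adopt a rational multiple of
the forcing frequency and keep it while control parameters are varied
\cite{Pikovsky}. In transport measurements, this phase locking produces
plateaus called Shapiro steps. They are known from Josephson junctions
\cite{Shapiro}, charge density waves \cite{Gruener,Thorne}, and driven
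colloids \cite{Juniper,Ticco,Stikuts,Huang}.

For one overdamped particle, the motion during a driving period defines
a circle map. Steps are the parameter intervals in which its rotation
number has a fixed rational value $p/q$. A sinusoidal potential gives
integer steps only \cite{Waldram}, while higher harmonics of the
potential can open fractional ones \cite{Stikuts}.

For many hard particles, Mishra, Ryabov, and Maass \cite{Mishra} found
fractional steps in simulations with a sinusoidal potential. They traced
them to a solitary cluster wave, or soliton
\cite{Antonov22,Cereceda,Antonov24}, and modeled it by one particle in
an effective potential built from the observed cycle of cluster
attachments and detachments. They also conjectured that $\Ns$ solitons
carry $\Ns$ times the locked current of one. The unit displacement law
behind this conjecture was later proved for an infinitesimal constant
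force \cite{Antonov25}. That law converts soliton velocities into
currents, but it does not tell whether the velocities lock. Solitons
interact, and under a constant force their speed depends on their number
\cite{Antonov24}. Here I show that locking removes this dependence
exactly. I also derive the effective potential, with an error bound,
from the many-particle equations.

Specifically, I consider $N$ overdamped hard particles of diameter
$\sigma$ on a ring with $L$ potential wells, in the absence of noise.
The wavelength and the mobility are set to one, with $0<\sigma<1$ and
$N\sigma<L$. The potential $U(x)$ is twice continuously differentiable.
The force is $F(t)=\Fdc+\tilde F(t)$, where $\tilde F$ is Lipschitz
continuous with period $\tau$ and zero mean. The case of
Ref.~\cite{Mishra} is $U(x)=\frac12\cos(2\pi x)$ and
$\tilde F(t)=\Fac\sin(2\pi t/\tau)$. Complete derivations are given in
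the Supplemental Material (SM).

Solitons run through a background of basic clusters, with $\nb$
particles per $\mb$ wells. Here $\nb$ and $\mb$ are coprime, and the free
space $r=\mb-\nb\sigma$ per cluster is positive. When the wave pattern
advances by one cluster, the particle displacements add up to
\begin{equation}
\Ns=\mb N-\nb L\,.
\label{eq:Ns}
\end{equation}
By the unit displacement law this is the number of waves
\cite{Antonov25}. I take Eq.~\eqref{eq:Ns} as the definition of $\Ns$,
assume $\Ns>0$, and write the time-averaged current as
\begin{equation}
J=\nu\,\frac{\Ns}{L\tau}\,.
\label{eq:nu}
\end{equation}
The rotation number $\nu$ counts soliton periods per driving period. It
does not depend on the initial configuration and is a continuous
nondecreasing function of $\Fdc$. The $p/q$ step is the interval
$[F_-,F_+]$ of $\Fdc$ on which $\nu=p/q$. The content of the conjecture
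is that many solitons lock at the same $p/q$ as a single one. The
following three statements determine when this holds.

\begin{list}{}{\setlength{\leftmargin}{1.8em}\setlength{\itemsep}{0.5ex}}
\item[(i)] Fix $U$, $\tilde F$, $\sigma$, $\nb$, $\mb$, and $p/q$. There
are constants $F_\pm^0$, $C$, and $s_0>0$ such that
\begin{equation}
|F_\pm-F_\pm^0|\le Cs\,,\qquad s=\Ns/N\,,
\label{eq:edges}
\end{equation}
for all rings with $s\le s_0$. In particular, $[F_-^0,F_+^0]$ is the
limiting step of one soliton on a long ring. For any number of solitons
and $F_-^0+Cs\le\Fdc\le F_+^0-Cs$, the current is exactly
\begin{equation}
J=\frac pq\,\frac{\Ns}{L\tau}\,.
\label{eq:Jpq}
\end{equation}

\item[(ii)] Let $U(x)=\frac12\cos(2\pi x)$ and $\sigma=m/n+\delta$ with
coprime $0<m<n$. Define $\nb$ and $\mb$ by $n\mb-m\nb=1$ and $0<\nb<n$,
as in Ref.~\cite{Antonov24}. Let the number $\Nb=nL-mN$ of basic clusters
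be positive, put $\kappa=N/\Nb$, and let $\eta$ be an upper bound for
$|\delta|$, $|F(t)|$, and $|\dot F(t)|^{1/2}$. There are constants
$c,C>0$ depending only on $n$ such that $\kappa\eta\le c$ implies
\begin{equation}
\nu_0(\Fdc-C\kappa\eta^2)\le\nu\le\nu_0(\Fdc+C\kappa\eta^2)\,.
\label{eq:sandwich}
\end{equation}
Here $\nu_0(\Fdc)$ is the mean number of cells passed per driving period
by a single particle obeying $\dot\vartheta=F(t)+g(\vartheta)$. The force
$g$ has period $1/n$, the cell length, and
\begin{equation}
g(\vartheta)=\frac{\pi^2\delta}{\sin(\pi m/n)}\sin(2\pi\vartheta)\,,
\quad|\vartheta|<\frac1{2n}\,.
\label{eq:g}
\end{equation}

\item[(iii)] For $U(x)=\frac12\cos(2\pi x)$ and any driving,
\begin{equation}
F_+-F_-\le\frac{2\pi^2}{\sin(\pi\sigma)}\Big(\frac LN-\sigma\Big)\,.
\label{eq:closepacking}
\end{equation}
All steps therefore close on approaching close packing, and the
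conjecture cannot hold for all soliton numbers.
\end{list}

The basis of (i) and (ii) is that the dynamics preserves the order of
configurations. A trial motion that is nowhere faster than the forces
permit stays behind the true motion, and so bounds the current from
below. This no-passing property is familiar from elastic chains
\cite{Middleton,Baesens}, where it underlies the theory of Shapiro steps
\cite{Floria,Hu}. It remains valid for hard contacts, see SM.

Statement (i) needs no assumption on how a soliton propagates. On a step
there is a motion with
\begin{equation}
x_{i+p\nb}(t+q\tau)=x_i(t)+p\mb\,.
\label{eq:locked}
\end{equation}
Cut it into blocks of many basic clusters. Apart from a translation,
consecutive blocks differ little on average, because the accumulated
difference around the ring is proportional to $\Ns$. Repeating or
deleting suitable blocks changes the soliton density and leaves
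mismatches of order $s$. A change of $\Fdc$ of the same order compensates
for them, which gives Eq.~\eqref{eq:edges}. The idea of cutting where a
configuration is almost periodic goes back to Mather's estimate of the
Peierls barrier \cite{Mather}; related continuity results exist for the
depinning force of elastic chains \cite{Wang}.

Statement (i) transfers steps from one soliton to many, but it does not
say that $F_+^0>F_-^0$. Steps of positive width follow from (ii). Its
starting point is the function
\begin{equation}
W(u)=-\frac{\pi\cos(2\pi u)}{2\sin(\pi\sigma)}\,,
\label{eq:W}
\end{equation}
for which $-U'(x)=W(x+\sigma/2)-W(x-\sigma/2)$. The mean force on $k$
touching particles with left end at $u$ is then
\begin{equation}
f_k(u)=F(t)+\frac{W(u+k\sigma)-W(u)}{k}\,.
\label{eq:fk}
\end{equation}
A soliton is essentially an $n$-cluster, with
$f_n\approx F+\delta W'(u)$. It holds together only for
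$|u|\lesssim1/2n$. At the end of this interval it leaves a basic cluster
behind, picks up the next one, and starts again at $u\approx-1/2n$. This
is the origin of Eq.~\eqref{eq:g}. The main work in the SM is to control
these exchanges, in both directions of motion and with many solitons in
one cell.

The potential belonging to $g$ consists of cosine arcs joined at cusps.
Such shapes have been used as models for charge density waves
\cite{Thorne}; here the shape results from the hard-core constraint. Its
depinning force and barrier are
\begin{equation}
F_*=\frac{\pi^2|\delta|\sin(\pi/n)}{\sin(\pi m/n)}\,,\quad
\Delta U=\frac{F_*}{2\pi}\tan\frac{\pi}{2n}\,.
\label{eq:Fstar}
\end{equation}
For $\sigma=0.4$ and $m/n=1/2$, this gives $\Delta U\approx0.16$. The
value in Ref.~\cite{Mishra} is about $0.18$, although $|\delta|=0.1$ is
not asymptotically small.

Equation~\eqref{eq:sandwich} gives the current exactly whenever both
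bounds lie on the same step of $\nu_0$. Let $\delta$, $F$, and $1/\tau$ be
scaled down in proportion to $\eta$. The steps of $\nu_0$ then have widths
proportional to $\eta$, whereas the uncertainty of their edges is of
order $\kappa\eta^2$. Each of them is thus an exact step of the
many-particle system for small $\kappa\eta$, whatever the ring size. The
solitons need not be dilute and may outnumber the basic clusters.

For sinusoidal driving, the steps of $\nu_0$ have the following
properties, see SM. They are the same for $\delta$ and $-\delta$. For
$\delta\ne0$, every rational $p/q$ attained in the range
$|\Fdc|<\Fac+F_*$ has a step of positive width. For $F_*\tau\to0$ at
fixed $A=n\Fac\tau>0$, the step is located near $\Fdc=p/(qn\tau)$. Its
width is given by a series of Bessel functions $\mathcal J$, and is at
least
\begin{equation}
F_*\left[\frac{|\mathcal J_p(qA)|}{q}-o(1)\right].
\label{eq:width}
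\end{equation}
Fractional steps hence appear at first order in $\delta$, as integer
steps do. At $\delta=0$, by contrast, $\nu_0=n\Fdc\tau$, and the steps of
the many-particle system have widths of at most order $\kappa\eta^2$. For
weak driving, this quantifies the sensitivity to the diameter reported
in Ref.~\cite{Mishra}.

To obtain (iii), sum the equations of motion. Contact forces cancel, and
\begin{equation}
\sum_{i=1}^N\dot x_i=NF+\sum_{i=1}^N
\left[W(x_i+\tfrac\sigma2)-W(x_{i+1}-\tfrac\sigma2)\right].
\end{equation}
Each bracket is bounded by $\max|W'|=\pi^2/\sin(\pi\sigma)$ times the gap
between the two particles. The mean particle velocity therefore differs
from $\Fdc$ by at most $\max|W'|(L/N-\sigma)$. It is constant on a step,
and Eq.~\eqref{eq:closepacking} follows.

Statements (ii) and (iii) match, because the free space per particle is
$L/N-\sigma=1/(n\kappa)-\delta$. In the scaling above, a single-soliton
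step is almost fully preserved when the free space is much larger than
$\eta$. It shrinks to a vanishing fraction of its width when the free
space is much smaller than $\eta$.

In summary, the many-soliton conjecture of Ref.~\cite{Mishra} is true at
low soliton density for general potentials and drivings, and false near
close packing. Near every rational diameter, weakly driven solitons in a
sinusoidal potential lock like independent particles in the force field
\eqref{eq:g}, up to this close-packing regime. Inside a step, each added
particle raises the current by exactly $(p/q)\mb/L\tau$, which can be
tested by filling a ring of optical traps \cite{Cereceda}.

The results concern zero noise, and the constants are not optimized. They
do not certify individual steps for the short rings simulated in
Ref.~\cite{Mishra}. Thermal rounding of the steps and their widths at
exactly rational diameters remain open.

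\onecolumngrid
\newpage
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\begin{center}
{\large\bf Supplemental Material for\\[1ex]
Exact Shapiro steps of many cluster solitons in driven transport of hard
particles}
\end{center}

Section~\ref{sec:order} states the equations of motion and establishes
order preservation. Statement (i) is proved in Sec.~\ref{sec:dilute} and
statement (ii) in Sec.~\ref{sec:potential}. Section~\ref{sec:widths}
treats the effective single-particle equation and its steps.

\section{Equations of motion and order preservation}
\label{sec:order}

Label the particles by $i\in\mathbb Z$, with $x_{i+N}=x_i+L$, and put
$a=L/N$. In the reduced positions $y_i=x_i-(i-\frac12)\sigma$, the
hard-core constraint is $y_i\le y_{i+1}$, and a cluster is a maximal set
of particles with equal $y_i$. The equations of motion are
\begin{equation}
\dot y_i=\phi_i(y_i,t)+P_{i-1}-P_i\,,\qquad P_i\ge0\,,\qquad
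P_i\,(y_{i+1}-y_i)=0\,,
\label{eq:eom}
\end{equation}
with contact forces $P_i$ and $\phi_i(y_i,t)=F(t)-U'(x_i)$. This is a flow
with a Lipschitz force confined to a closed convex set. It has unique
Lipschitz solutions that depend continuously on the initial data and on
$\Fdc$ \cite{Brezis}. Relations between time derivatives are understood
for almost all $t$. Lipschitz functions have equal derivatives almost
everywhere on the set where they coincide. Each cluster therefore moves
with its mean force, and $|\dot y_i|\le\max|\phi|$. The dynamics commutes
with the translations $(T_{k,j}y)_i=y_{i+k}+k\sigma-j$ for integer $k,j$.

Call a Lipschitz path $z(t)$ with $z_i\le z_{i+1}$ a \emph{subsolution} if
\begin{equation}
\sum_{i\in I}\dot z_i\le\sum_{i\in I}\phi_i(z_i,t)
\label{eq:sub}
\end{equation}
whenever $I$ consists of the first $k$ particles of a cluster, for any
$k$. A \emph{supersolution} satisfies the reversed inequality for the last
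$k$ particles. Summing Eq.~\eqref{eq:eom} shows that solutions are both.

\emph{Comparison.} Let $z$ be a subsolution and $y$ a supersolution with
$z(0)\le y(0)$ componentwise. Suppose that they belong to the same ring,
or that $z_i>y_i$ is possible for finitely many $i$ only. Then
$z(t)\le y(t)$ for $t\ge0$.

To see this, take a maximal index interval $[i_1,i_2]$ on which
$z_i>y_i$. Then
\begin{equation}
z_{i_1-1}\le y_{i_1-1}\le y_{i_1}<z_{i_1}\,,\qquad
y_{i_2}<z_{i_2}\le z_{i_2+1}\le y_{i_2+1}\,.
\end{equation}
The interval thus starts at the beginning of a $z$-cluster and stops at
the end of a $y$-cluster, so both inequalities can be summed over it.
They can also be summed over a whole ring, which always contains a gap.
Hence $Q=\sum_i\max(z_i-y_i,0)$ obeys $\dot Q\le\Lambda Q$ with
$\Lambda=\max|U''|$, and $Q$ stays zero.

\emph{Local comparison.} Now let $z$ and $y$ belong to possibly different
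rings and have speeds at most $V\ge\max|\phi|$. Assume
$z_j(0)\le y_j(0)$ only for $i_1\le j\le i_2$. Then
\begin{equation}
z_{i_2}(0)-z_i(0)>2Vt\ \text{ and }\ y_i(0)-y_{i_1}(0)>2Vt
\quad\Longrightarrow\quad z_i(t)\le y_i(t)\,.
\label{eq:local}
\end{equation}
Indeed, $\min\{z_j(t),z_{i_2}(0)-Vt\}$ is a subsolution and
$\max\{y_j(t),y_{i_1}(0)+Vt\}$ is a supersolution. They are initially
ordered for all $j$, and remain ordered for large $|j|$. Comparison
applies, and neither cutoff affects particle $i$.

\emph{Mean velocity.} After an integer shift, two configurations of one
ring differ by at most $L+1$ in each component. By comparison this
remains true at later times. The displacement during $k$ driving periods
is thus independent of the initial configuration, and additive in $k$,
up to a bounded error. It follows that
\begin{equation}
|y_i(k\tau)-y_i(0)-k\tau\bar v|\le C_0(L)
\label{eq:vbar}
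\end{equation}
with a unique $\bar v$. As a uniform limit of continuous nondecreasing
functions of $\Fdc$, $\bar v$ has these properties too. Summing
Eq.~\eqref{eq:eom} gives $|\bar v-\Fdc|\le\max|U'|$. A ring and its
multiples share solutions, so $\bar v$ depends on $N$ and $L$ only through
$a$, or equivalently through $s=\mb-\nb a$. Finally $J=N\bar v/L$, so that
$\nu=\bar v\tau/s$. The step edges are therefore well-defined functions
$F_\pm(s)$.

\section{Step edges at low soliton density}
\label{sec:dilute}

I show that there are $C$ and $s_0$ with
\begin{equation}
|F_\pm(s_1)-F_\pm(s_2)|\le C\max(s_1,s_2)\qquad\text{for }
0<s_1,s_2\le s_0\,.
\label{eq:modulus}
\end{equation}
The limits $F_\pm^0$ for $s\to0$ then exist, and Eq.~\eqref{eq:edges}
follows.

\emph{A locked motion.} Let $R=T_{\nb,\mb}$, that is,
$(Ry)_i=y_{i+\nb}-r$. Let $G$ be the evolution from time $0$ to $q\tau$,
followed by $R^p$. This map is continuous and order preserving. By
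Eq.~\eqref{eq:vbar}, $k$ iterations shift a configuration by
$ks(q\nu-p)$, up to a bounded error.

Call $y$ regular if $T_{k,j}y\le y$ whenever $ka\le j$. Equally spaced
configurations are regular. Regularity is preserved by $G$, by suprema,
and by limits, and it implies
\begin{equation}
Ry\le y\,,\qquad y_{i+k}-y_i\ge k(a-\sigma)-1\,.
\label{eq:regular}
\end{equation}
If $\nu=p/q$, the orbit $G^ky$ of a regular $y$ is bounded. Its
componentwise upper limit $y^*$ satisfies $Gy^*\ge y^*$. The bounded
increasing sequence $G^ky^*$ then converges to a regular fixed point of
$G$. This is the motion in Eq.~\eqref{eq:locked}.

\emph{Choice of constants.} For $s\le1$, the edges satisfy
$|F_\pm|\le|p|/q\tau+\max|U'|$. Let $V$ exceed by one the maximum of
$|\phi|$ for such $\Fdc$. Fix a multiple $\ell$ of $2\nb$ with
\begin{equation}
\Big(\frac\ell2-|p|\nb\Big)\frac r{2\nb}>2Vq\tau+2\,,
\label{eq:ell}
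\end{equation}
and put
\begin{equation}
\epsilon=\frac{\ell^2}{\nb}\max(s_1,s_2)\,,\qquad
\Delta=2\epsilon\Big(\Lambda+\frac2{q\tau}\Big)\,.
\end{equation}
Take $s_0\le\min(1,r/2)$ so small that $\epsilon\le1/4$ and $\Delta\le1$.
Then $a-\sigma=(r-s)/\nb\ge r/2\nb$ for both densities.

\emph{Changing the density.} Let $y$ be a regular fixed point of $G$ at
density $s_1$ and force $F_-(s_1)$. After passing to a multiple of the
ring, it has $M\ell$ particles, with both $M$ and $M'=Ms_1/s_2$ integer.
Define blocks and their weights by
\begin{equation}
X_{\alpha,i}=y_{\alpha\ell+i}-\frac{\alpha\ell r}{\nb}\quad
(1\le i\le\ell)\,,\qquad\Phi_\alpha=-\sum_{i=1}^\ell X_{\alpha,i}\,.
\end{equation}
Since $Ry\le y$, each $X_{\alpha,i}$ is nonincreasing in $\alpha$. Hence
$\Phi_\alpha$ is nondecreasing, and
$|X_{\alpha,i}-X_{\alpha',i}|\le|\Phi_\alpha-\Phi_{\alpha'}|$. The ring
condition gives $X_{\alpha+M,i}=X_{\alpha,i}-\Ns/\nb$, and so
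$\Phi_{\alpha+M}-\Phi_\alpha=M\ell^2s_1/\nb$.

There is a nondecreasing sequence of indices $\alpha_j$ with
\begin{equation}
\alpha_{j+M'}=\alpha_j+M\,,\qquad
|\Phi_{\alpha_{j+1}}-\Phi_{\alpha_j+1}|\le\epsilon\,.
\label{eq:selection}
\end{equation}
If $M'\ge M$, list all indices. In each period, insert $M'-M$ extra copies
of an index with the smallest increment $\Phi_{\alpha+1}-\Phi_\alpha$. This
increment is at most the average $\ell^2s_1/\nb$.

If $M'<M$, the weight grows by $M'\epsilon$ per period. Keep the indices
$\max\{\alpha:\Phi_\alpha\le k\epsilon\}$ for $k\in\mathbb Z$. They form a
periodic set with at most $M'$ members per period. For consecutive
members $\alpha<\alpha'$ there is a $k$ with
$k\epsilon<\Phi_{\alpha+1}\le\Phi_{\alpha'}\le(k+1)\epsilon$. Add further
indices periodically until there are $M'$ per period. This can only
reduce the differences in Eq.~\eqref{eq:selection}.

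Now join the selected blocks,
$\hat z_{j\ell+i}=X_{\alpha_j,i}+j\ell r/\nb$. The result has the
periodicity of a ring with $M'\ell$ particles and unchanged $\Ns$, which
has density $s_2$. On the blocks $j$ and $j+1$, it differs by at most
$\epsilon$ from the translate $\tilde y=R^{(\alpha_j-j)\ell/\nb}y$.

The sequence $\hat z$ can decrease only between blocks, and by at most
$\epsilon$. Within each block it increases by more than $\epsilon$, by
Eqs.~\eqref{eq:regular} and \eqref{eq:ell}. Therefore
$z_i=\max_{i'\le i}\hat z_{i'}$ obeys the hard-core constraint and differs
from $\hat z_i$ by at most $\epsilon$. On each pair of blocks,
$|z-\tilde y|\le2\epsilon$.

\emph{Compensating the mismatch.} Evolve $z$ with the force
$F_-(s_1)+\Delta$ and $\tilde y$ with the force $F_-(s_1)$. For the larger
force,
\begin{equation}
\tilde y(t)-2\epsilon+\frac{4\epsilon t}{q\tau}\,,\qquad 0\le t\le q\tau\,,
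\end{equation}
is a subsolution, by the choice of $\Delta$. It starts below $z$ on the
pair of blocks. Any given particle $i$ has at least $\ell/2$ neighbors on
both sides within some pair. By Eqs.~\eqref{eq:regular} and
\eqref{eq:ell}, local comparison \eqref{eq:local} applies to particle
$i+p\nb$ at time $q\tau$. As $\tilde y$ is a fixed point,
\begin{equation}
(Gz)_i\ge\tilde y_i+2\epsilon\ge z_i\qquad\text{for all }i\,.
\end{equation}
Iteration gives $\nu\ge p/q$ at density $s_2$, that is,
$F_-(s_2)\le F_-(s_1)+\Delta$. Starting from a fixed point at $F_+(s_1)$
and using supersolutions gives $F_+(s_2)\ge F_+(s_1)-\Delta$ in the same
way. Exchanging $s_1$ and $s_2$ proves Eq.~\eqref{eq:modulus}.

\section{Soliton potential near rational diameters}
\label{sec:potential}

The plan is to turn a trajectory $\vartheta(t)$ of the effective particle
into a subsolution for the whole ring. All constants in this section
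depend only on $n$, and $\kappa\eta$ is taken sufficiently small after they
have been chosen. I write $X\succeq Y$ for $X\ge Y-O(\kappa\eta^2)$, and
$X\simeq Y$ if this holds in both directions.

The relation $n\mb-m\nb=1$ gives
\begin{equation}
N=\nb\Nb+n\Ns\,,\qquad r=\frac1n-\nb\delta\,,\qquad
L-N\sigma=r\Nb-n\delta\Ns>0\,.
\label{eq:counting}
\end{equation}
In particular $\kappa\ge1$. Define
\begin{equation}
w=W'\Big(\frac1{2n}\Big)>0\,,\qquad\Gamma(t)=F(t)-|\delta|w\,,\qquad
\Gamma^\pm=\max(\pm\Gamma,0)\,.
\end{equation}
In the central cell, $g\simeq\delta W'$. Thus $\Gamma$ is the smaller of the
two limiting forces at a cusp, up to $O(\eta^2)$. I also need
\begin{equation}
b(t)=\frac1{2n}+\frac{\nb}{2w}\,(F-\delta w-\Gamma^+)\,,\qquad
\zeta_*(t)=\frac{\nb\Gamma^-}{w}\,.
\label{eq:b}
\end{equation}
Both $b-1/2n$ and $\zeta_*$ are $O(\eta)$, and their time derivatives are
$O(\eta^2)$.

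\emph{Trial configurations.} For a real parameter $\zeta$, let
\begin{equation}
z_i=b+\max_{j\in\mathbb Z}\min\{Y_i^{(j)},\theta_j\}\,,\qquad
Y_i^{(j)}=jn\delta+r\Big\lfloor\frac{i-1+jn}{\nb}\Big\rfloor\,,\qquad
\theta_j=jn\delta+\zeta+r\Big\lfloor-\frac{j\Nb}{\Ns}\Big\rfloor\,.
\label{eq:trial}
\end{equation}
Each $b+Y^{(j)}$ is a lattice of basic clusters. Their left ends
$x_i-\sigma/2$ lie at $b$ modulo 1, as follows from $r+\nb\sigma=\mb$ and
$n(\sigma-\delta)=m$. The levels $\theta_j$ describe solitons that connect
these lattices.

The maximum exists, since $Y_i^{(j)}\to-\infty$ for $j\to-\infty$ and
$\theta_j\to-\infty$ for $j\to\infty$. Clearly $z_i$ is nondecreasing in $i$
and in $\zeta$. Replacing $j$ by $j+\Ns$ and using Eq.~\eqref{eq:counting}
gives $z_{i+N}=z_i+L-N\sigma$, so $z$ is a configuration of the ring.
Increasing $\zeta$ by $r$ turns $z$ into $R^{-1}z$, and raises
$\sum_{i=1}^Nz_i$ by $\Ns$.

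Let $\bar\zeta\in(0,r]$ be the remainder of $\zeta$ modulo $r$. Let $i$ be the
first particle of a $z$-cluster, and let $j$ attain the maximum for it.
From $z_{i-1}<z_i$ follows $Y^{(j)}_{i-1}=Y^{(j)}_i-r<\theta_j$. This leaves
two types of clusters.
\begin{list}{}{\setlength{\leftmargin}{2em}}
\item[(A)] If $Y_i^{(j)}<\theta_j$, the cluster has left end $b$ modulo 1
and velocity $\dot b$. It has at most $\nb$ particles, because
$\min\{Y^{(j)}_{i+\nb},\theta_j\}>Y^{(j)}_i$.
\item[(B)] If $Y_i^{(j)}\ge\theta_j$, it has left end $u=b-r+\bar\zeta$
modulo 1 and velocity $\dot b+\dot\zeta$. It has at most $(n+1)\kappa$
particles.
\end{list}
For the last claim, put $d=\lceil\Ns/\Nb\rceil$. Both $\theta_{j-d}$ and
$Y^{(j-d)}_{i+dn+\nb}$ are at least $\theta_j+r-dn|\delta|>\theta_j$. The size
is therefore at most $dn+\nb\le\kappa+n$.

\emph{Forces on leading parts of a cluster.} By Eq.~\eqref{eq:sub}, the
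velocity of a cluster must not exceed the force $f_k$ of
Eq.~\eqref{eq:fk} for any $k$ up to its size. I claim that for
$1\le k\le(n+1)\kappa$, $u=b-r+\bar\zeta$, and a suitable constant $C_1$,
\begin{subequations}
\begin{align}
f_k(u)&\succeq F+\delta W'(u)&&\text{if }
C_1\kappa\eta\le\bar\zeta\le r-C_1\kappa\eta\,,\label{eq:fa}\\
f_k(u)&\succeq\Gamma&&\text{if }\bar\zeta\ge\zeta_*\,,\label{eq:fb}\\
f_k(u)&\succeq\Gamma-\nb\Gamma^-&&\text{for all }\bar\zeta\,.\label{eq:fc}
\end{align}
\end{subequations}
Let $e\in\{0,\dots,n-1\}$ be the remainder of $km$ modulo $n$. Taylor
expansion in $k\delta$ gives
\begin{equation}
f_k(u)\simeq F+\delta W'\Big(u+\frac en\Big)+\frac{D_e(u)}k\,,\qquad
D_e(u)=W\Big(u+\frac en\Big)-W(u)
=\frac{\pi\sin(\pi e/n)}{\sin(\pi\sigma)}
\sin\Big(2\pi u+\frac{\pi e}n\Big)\,.
\label{eq:De}
\end{equation}
The range of $u$ is $[-1/2n,1/2n]$, up to shifts of its ends by
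$O(\eta)$. On this range $F+\delta W'(u)\succeq\Gamma$. All three claims thus
hold wherever $f_k(u)\succeq F+\delta W'(u)$, which includes the case $e=0$.

For $e\ne0$, $D_e$ is positive on $[-1/2n,1/2n]$, with two exceptions. The
function $D_{n-1}$ vanishes at $1/2n$ with slope $-2w$, and $D_1$ vanishes
at $-1/2n$ with slope $2w$. For large enough $C_1$ we therefore have
$D_e(u)/k\ge2|\delta|\max|W'|$, and again $f_k(u)\succeq F+\delta W'(u)$,
except in the following two cases.

In the first, $e=n-1$ and $\bar\zeta>r-C_1\kappa\eta$. Then
$k\equiv\nb$ modulo $n$, so $k\ge\nb$. As $D_{n-1}$ decreases here,
$D_{n-1}(u)\ge D_{n-1}(b)=-\nb(F-\delta w-\Gamma^+)+O(\eta^2)$. Hence
\begin{equation}
f_k(u)\succeq\Big(1-\frac{\nb}k\Big)(F-\delta w)+\frac{\nb}k\,\Gamma^+
\ge\Gamma\,.
\label{eq:right}
\end{equation}

In the second, $e=1$ and $\bar\zeta<C_1\kappa\eta$. Here $D_1'\ge w$, and
Eqs.~\eqref{eq:counting} and \eqref{eq:b} give
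$D_1(b-r)=\nb(F+\delta w-\Gamma^+)+O(\eta^2)$. Using $F+\delta w\ge\Gamma$,
\begin{equation}
f_k(u)\succeq F+\delta w+\frac{\nb(F+\delta w-\Gamma^+)+w\bar\zeta}k
\ge\Gamma+\frac{w\bar\zeta-\nb\Gamma^-}k\,.
\end{equation}
This completes the proof of Eqs.~\eqref{eq:fa}--\eqref{eq:fc}.

For clusters of type (A), Eq.~\eqref{eq:right} gives
$f_{\nb}(b)\succeq\Gamma^+\ge0$. For $k<\nb$ we have $e\ne0,n-1$, so that
$D_e(b)$ is positive and of order one. Thus $f_k(b)\succeq\dot b$ for all
$k\le\nb$.

\emph{Trial motion.} Let $\vartheta(t)$ solve the effective equation. At a
cusp its velocity may take any value between the two one-sided limits,
see Sec.~\ref{sec:widths}. With a large constant $C_2$, set
\begin{equation}
\xi=nr\Big(\vartheta+\frac1{2n}\Big)-C_2\kappa\eta\,{\rm sgn}\,\delta\,,
\qquad
\zeta=\xi+\nb\Big[\min(\bar\xi,\zeta_*)-\frac{\zeta_*\bar\xi}r\Big]\,,
\label{eq:zeta}
\end{equation}
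where $\bar\xi\in(0,r]$ is the remainder of $\xi$ modulo $r$. The bracket is
continuous in $\xi$ and lies in $[0,\zeta_*]$. The map $\xi\mapsto\zeta$ is
increasing and fixes the multiples of $r$. Since $nr=1+O(\eta)$,
\begin{equation}
\dot b+\dot\zeta\simeq
\begin{cases}(1+\nb)\,\dot\vartheta\,,&\bar\xi<\zeta_*\,,\\
\dot\vartheta\,,&\bar\xi\ge\zeta_*\,.\end{cases}
\end{equation}
It remains to check $f_k(u)\succeq\dot b+\dot\zeta$ for clusters of type (B).

Suppose first that $\xi$ is within $C_2\kappa\eta/2$ of a multiple of $r$. For
$\delta\ne0$, the shift in Eq.~\eqref{eq:zeta} places $\vartheta$ within
$O(\kappa\eta)$ of a cusp, strictly on the side with the smaller force.
Hence $\dot\vartheta\simeq\Gamma$, which is also true for $\delta=0$. If
$\bar\xi<\zeta_*$, then $\Gamma<0$ and the velocity is
$\simeq\Gamma-\nb\Gamma^-$, so Eq.~\eqref{eq:fc} applies. Otherwise
$\bar\zeta\ge\zeta_*$, and Eq.~\eqref{eq:fb} applies.

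For all other $\xi$, a large $C_2$ ensures that $\bar\xi>\zeta_*$ and that
$\bar\zeta$ lies in the range of Eq.~\eqref{eq:fa}. There are two
possibilities. Either $\vartheta$, reduced to the central cell, differs
from $u$ by $O(\kappa\eta)$ and is not at a cusp, so that
$\dot\vartheta\simeq F+\delta W'(u)$. Or $\vartheta$ is at a cusp or has been
shifted across one. Then $u$ is within $O(\kappa\eta)$ of the cell end with
the larger force, and $F+\delta W'(u)\simeq F+|\delta|w\succeq\dot\vartheta$.
In both cases Eq.~\eqref{eq:fa} gives the required inequality.

\emph{Bounds on the current.} We have shown that $z(t)$ is a subsolution
when $\Fdc$ is raised by $C'\kappa\eta^2$, for some constant $C'$. On average
$\zeta$ advances by $r\nu_0$ per driving period, and $\sum_iz_i$ advances by
$\Ns\nu_0$. Comparison with the solution starting at $z(0)$ yields
\begin{equation}
\nu(\Fdc+C'\kappa\eta^2)\ge\nu_0(\Fdc)\,.
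\end{equation}
Apply this with $2\eta$ in place of $\eta$ and $\Fdc-4C'\kappa\eta^2$ in place
of $\Fdc$. This is the lower bound in Eq.~\eqref{eq:sandwich}, with
$C=4C'$. Because $U$ is even and $g$ is odd, the reflection
$x_i\to-x_{-i}$, $\vartheta\to-\vartheta$, $F\to-F$ maps solutions to
solutions. It reverses the signs of $\nu$ and $\nu_0$, and gives the upper
bound.

\section{Single-particle dynamics and step widths}
\label{sec:widths}

Solutions of $\dot\vartheta=F(t)+g(\vartheta)$, with the above convention at
the cusps, exist for all times \cite{Filippov}. For $\delta\ge0$, the force
$g$ jumps only downward. The difference of two solutions then obeys a
one-sided Gronwall inequality. Solutions are thus unique forward in
time, and they depend continuously and monotonically on $\vartheta(0)$ and
$\Fdc$. The period map $G_0$ is a continuous nondecreasing circle map with
rotation number $\nu_0$. We have $\nu_0=p/q$ exactly when
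\begin{equation}
H(\vartheta)=G_0^q(\vartheta)-\vartheta-p/n
\end{equation}
has a zero.

For $\delta<0$, the function $-\vartheta(-t)$ solves the equation with
$|\delta|$ and the driving $F(-t)$. Hence all solutions again have the same
$\nu_0$. For sinusoidal driving $F(-t)=F(t+\tau/2)$, so $\nu_0$ is even in
$\delta$. In the rest of this section the driving is sinusoidal and
$\delta>0$.

\emph{Open steps.} Let $\nu_0=p/q$ at a force with $|\Fdc|<\Fac+F_*$. Then
$|F(t)|<F_*$ during some time interval, at whose beginning I place the
time origin. During this interval the velocity points toward a cusp from
both sides, and nearby trajectories merge there. So $G_0$ is not
injective, and $H$ does not vanish identically.

Suppose that $H$ is positive somewhere. After a sufficiently small
decrease of $\Fdc$ it is still positive there by continuity, and it is
nonpositive at its former zero by monotonicity. It therefore keeps a
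zero. If $H$ is negative somewhere, increase $\Fdc$ instead. In both cases
the step has positive width.

\emph{Widths.} Fix $A=n\Fac\tau>0$ and let $F_*\tau\to0$. As $|g|\le F_*$,
the step lies within $F_*$ of $F_0=p/(qn\tau)$. During the time $q\tau$, a
solution then deviates by at most $2qF_*\tau$ from the free trajectory
\begin{equation}
\vartheta_{\rm f}(t)=\vartheta_0+F_0t-\frac A{2\pi n}\cos\frac{2\pi t}\tau
\end{equation}
with the same starting point. This trajectory is analytic and not
constant. The fraction of time it spends near the cusps therefore tends
to zero with the size of their neighborhoods, uniformly in $\vartheta_0$.
Consequently
\begin{equation}
H=q\tau\,[\Fdc-F_0+h(\vartheta_0)+o(F_*)]\,,\qquad
h(\vartheta_0)=\frac1{q\tau}\int_0^{q\tau}g(\vartheta_{\rm f}(t))\,dt\,,
\end{equation}
and the step has width $\max h-\min h+o(F_*)$. The Fourier series of $g$ is
\begin{equation}
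g(\vartheta)=\sum_{k\ge1}g_k\sin(2\pi nk\vartheta)\,,\qquad
g_k=\frac{2F_*}\pi\,\frac{(-1)^{k+1}k}{k^2-n^{-2}}\,.
\end{equation}
For coprime $p$ and $q$, only the multiples of $q$ survive the time
average. The Fourier series of $h$ is thus
\begin{equation}
h(\vartheta_0)=\sum_{j\ge1}g_{jq}\,\mathcal J_{jp}(jqA)\,
\sin\Big(2\pi njq\vartheta_0-\frac{\pi jp}2\Big)\,.
\end{equation}
The range of a periodic function is at least $\pi/2$ times the amplitude
of any of its harmonics. Taking $j=1$ and using $|g_q|\ge2F_*/\pi q$ gives
Eq.~\eqref{eq:width}. In this regime $\eta$ is of order $1/\tau$. By
Eq.~\eqref{eq:sandwich}, the same widths therefore hold to leading order
in the many-particle system when
$\kappa/\tau^2\ll|\delta|\ll1/\tau$.

\end{document}
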